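\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\hr}{^{\mathrm H}}
\newcommand{\fro}{_{\mathrm F}}
\newcommand{\CN}{\mathcal{CN}(0,1)}
\newcommand{\prob}[1]{\mathrm{P}\left(#1\right)}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{An Elementary Proof of the Maximal Diversity Order of Spatial Multiplexing with Transmit Antenna Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jald\'en and Ottersten proved that when $L$ of the $N_T$ transmit antennas of an $N_R \times N_T$ i.i.d.\ Rayleigh fading channel are selected for spatial multiplexing, no selection policy gives a zero forcing receiver, with or without ordered decision feedback, a diversity order above $(N_T-L+1)(N_R-L+1)$. Their proof rests on the eigenvalue and eigenvector distributions of a Wishart matrix. We give a short proof that needs neither. On the null space of its first $L-1$ rows, the channel acts as a matrix of $(N_T-L+1)(N_R-L+1)$ independent Gaussian entries. By the Cauchy--Schwarz inequality, every stream of every antenna subset is in outage when these entries are small.
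\end{abstract}

\section{Introduction}

Transmit antenna selection lets a multiple antenna link send $L$ data streams with only $L$ transmit RF chains, while still drawing diversity from all $N_T$ transmit antennas. How much diversity is obtained depends on the receiver.

For zero forcing (ZF) and ZF decision feedback (ZF-DF) receivers with $N_R$ antennas, Zhang, Dai, Zhou and Hughes~\cite{ZDZ:06} showed that the diversity order
\begin{equation} \label{eq:M}
M \triangleq (N_T-L+1)(N_R-L+1)
\end{equation}
is achievable in i.i.d.\ Rayleigh fading. They proved it maximal for $L=2$ and conjectured that it is maximal for all $L$. Jald\'en and Ottersten~\cite{JO:07} proved the conjecture. They decompose the Gram matrix of the channel into its eigenvalues and an independent Haar unitary matrix. Using the semidefinite ordering and the matrix inversion lemma, they bound all post-processing signal to noise ratios (SNRs) in terms of the $L$th largest eigenvalue. They then quote the outage exponent of that eigenvalue, which follows from the Wishart eigenvalue density~\cite{ZT:03}. In related work, Jiang and Varanasi~\cite{JV:08} found the exponent $M$ for the $L$th layer of greedily ordered V-BLAST and showed that this ordering has the best diversity-multiplexing tradeoff. The exact distribution of the greedy layer gains is given in~\cite{OT:13}.

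This note gives an elementary proof of the theorem of~\cite{JO:07}, in its full generality and without any result from random matrix theory. We keep from~\cite{JO:07} the plan of bounding all SNRs at once by one small random variable times an independent finite factor. The reading of $M$ as the codimension of the matrices of rank $L-1$ is due to Zheng and Tse~\cite{ZT:03}. Projecting a Gaussian column away from the interfering columns is the textbook way to analyze a single ZF stream~\cite{TV:05}, and such projections are the basis of~\cite{ZDZ:06}. The simplification here comes from conditioning on \emph{rows} instead. The interfering columns change with the antenna subset and the stream, whereas one fixed set of $L-1$ rows serves for all of them.

Section~\ref{sec:problem} fixes the model and the notation, which follow~\cite{ZDZ:06,JO:07}. Section~\ref{sec:proof} states and proves the bound as Theorem~\ref{th:main}.

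\section{Problem Statement} \label{sec:problem}

\subsection{System Model}

The channel matrix $\bfH \in \complex^{N_R \times N_T}$ has independent $\CN$ entries, that is, circularly symmetric complex Gaussian entries of zero mean and unit variance. Fix $1 \leq L \leq \min(N_T,N_R)$, and list the subsets of $L$ transmit antennas as $U_1,\ldots,U_{N_U}$, where $N_U = \binom{N_T}{L}$. Let $\bfH_j \in \complex^{N_R \times L}$ consist of the columns of $\bfH$ that belong to $U_j$. When $U_j$ is used to send the signal $\mathbf{s}$, the receiver observes
\begin{equation*}
\mathbf{y} = \sqrt{\frac{\rho_0}{L}} \, \bfH_j \mathbf{s} + \mathbf{n} ,
\end{equation*}
where $\rho_0$ is the average SNR and $\mathbf{n}$ is white Gaussian noise of unit variance.

With probability one, all the matrices $\bfQ_j \triangleq \bfH_j\hr\bfH_j$ are invertible, and we disregard the null set on which this fails. The ZF receiver multiplies $\mathbf{y}$ by $\bfH_j^\dagger = \bfQ_j^{-1}\bfH_j\hr$, which gives stream $k$ the post-processing SNR
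\begin{equation} \label{eq:snr}
\rho_k^{(j)} = \frac{\rho_0}{L \, [\bfQ_j^{-1}]_{kk}} , \qquad 1 \leq k \leq L .
\end{equation}
For a fixed threshold $\gamma > 0$, the stream is in \emph{outage} if $\rho_k^{(j)} \leq \gamma$.

\subsection{Problem Statement}

An \emph{antenna selection policy} is any measurable rule $j = \varphi(\bfH)$ with values in $\{1,\ldots,N_U\}$. For such a policy, put $\bar{\rho}^{(j)} \triangleq \max_k \rho_k^{(j)}$ and
\begin{equation} \label{eq:div}
\bar{d}^{(j)} \triangleq \limsup_{\rho_0 \rightarrow \infty} \frac{\ln \prob{\bar{\rho}^{(j)} \leq \gamma}}{\ln \rho_0^{-1}} .
\end{equation}
If $\bar{\rho}^{(j)} \leq \gamma$, then all streams of the ZF receiver are in outage. So is the stream that a ZF-DF receiver detects first, whatever its ordering rule. Hence $\bar{d}^{(j)}$ bounds the diversity order of both receivers from above. The problem is to show that $\bar{d}^{(j)} \leq M$ for every policy.

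\section{Proof of the Bound} \label{sec:proof}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|\fro$ for the Frobenius norm. Call $\bfv \in \complex^{N_T}$ a \emph{test vector} for $(j,k)$ if it vanishes outside $U_j$ and equals one at the $k$th antenna of $U_j$. Every such vector satisfies
\begin{equation} \label{eq:test}
\rho_k^{(j)} \leq \frac{\rho_0}{L} \, \|\bfH\bfv\|^2 .
\end{equation}
To see this, let $\bfw\hr$ be the $k$th row of $\bfH_j^\dagger$. Then $\bfH_j^\dagger\bfH_j = \bfI$ gives $\bfw\hr\bfH\bfv = 1$, and $\bfH_j^\dagger(\bfH_j^\dagger)\hr = \bfQ_j^{-1}$ gives $\|\bfw\|^2 = [\bfQ_j^{-1}]_{kk}$. The Cauchy--Schwarz inequality yields $1 \leq [\bfQ_j^{-1}]_{kk} \|\bfH\bfv\|^2$, which is~\eqref{eq:test}.

The case $L = N_T$ of the following theorem contains the known fact that ordering does not raise the ZF-DF diversity order above $N_R-N_T+1$ (see~\cite{JVL:11}).

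\begin{theorem}[Jald\'en and Ottersten~\cite{JO:07}] \label{th:main}
Every antenna selection policy $j = \varphi(\bfH)$ satisfies
\begin{equation*}
\bar{d}^{(j)} \leq (N_T-L+1)(N_R-L+1) .
\end{equation*}
\end{theorem}
\vspace{2mm}

\noindent \emph{Proof:} Split the rows of the channel matrix as
\begin{equation*}
\bfH = \begin{bmatrix} \bfX \\ \bfY \end{bmatrix} , \qquad
\bfX \in \complex^{(L-1) \times N_T} , \quad \bfY \in \complex^{(N_R-L+1) \times N_T} ,
\end{equation*}
and condition on $\bfX$. With probability one, any $L-1$ columns of $\bfX$ form a basis of $\complex^{L-1}$. Thus, among the $L$ columns of $\bfX$ that belong to $U_j$, the $k$th is a unique linear combination of the others. In other words, each pair $(j,k)$ has a unique test vector $\bfv_{jk}$ in $\ker\bfX$. The number
\begin{equation*}
C \triangleq \max_{j,k} \|\bfv_{jk}\|^2
\end{equation*}
depends only on $\bfX$, measurably by Cramer's rule, and satisfies $1 \leq C < \infty$. (If $L=1$, then $\bfX$ is empty, $\ker\bfX = \complex^{N_T}$ and $C=1$.)

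Let the columns of $\bfB \in \complex^{N_T \times (N_T-L+1)}$ be an orthonormal basis of $\ker\bfX$, and put
\begin{equation*}
\bfZ \triangleq \bfY\bfB \in \complex^{(N_R-L+1) \times (N_T-L+1)} .
\end{equation*}
Since $\bfY$ is independent of $\bfX$ and $\bfB\hr\bfB = \bfI$, the $M$ entries of $\bfZ$ are, given $\bfX$, independent and $\CN$. For $\bfv \in \ker\bfX$ we have $\bfv = \bfB\bfB\hr\bfv$, and so
\begin{equation*}
\|\bfH\bfv\| = \|\bfY\bfv\| = \|\bfZ\bfB\hr\bfv\| \leq \|\bfZ\|\fro \|\bfv\| .
\end{equation*}
Taking $\bfv = \bfv_{jk}$ in~\eqref{eq:test} now gives
\begin{equation} \label{eq:key}
\rho_k^{(j)} \leq \frac{\rho_0}{L} \, C \, \|\bfZ\|\fro^2 \qquad \text{for all $j$ and $k$.}
\end{equation}

Let $\rho_0 \geq \gamma L$ and $t \triangleq \gamma L/(MC\rho_0)$, so that $0 < t \leq 1$. If each entry $z$ of $\bfZ$ has $|z|^2 \leq t$, then by~\eqref{eq:key} every stream of every subset is in outage. Given $\bfX$, the $M$ variables $|z|^2$ are independent and exponential with mean one, so this event has conditional probability $(1-e^{-t})^M \geq (t/2)^M$. Averaging over $\bfX$, we obtain for any policy $j = \varphi(\bfH)$
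\begin{equation} \label{eq:outage}
\prob{\bar{\rho}^{(j)} \leq \gamma} \geq c \, \rho_0^{-M} , \qquad
c \triangleq \left( \frac{\gamma L}{2M} \right)^{M} \mathrm{E}\big[ C^{-M} \big] .
\end{equation}
The constant $c$ does not depend on $\rho_0$, and $0 < c < \infty$ because $1 \leq C < \infty$ almost surely. Taking logarithms in~\eqref{eq:outage}, dividing by $\ln\rho_0^{-1}$, which is negative for $\rho_0>1$, and letting $\rho_0 \rightarrow \infty$ gives $\bar{d}^{(j)} \leq M$. \hfill $\blacksquare$

\section{Conclusions}

We have given a self-contained proof of the Jald\'en--Ottersten bound on the diversity order of spatial multiplexing with transmit antenna selection. The $L$th Wishart eigenvalue of the original argument is replaced by $\|\bfZ\|\fro^2$, a sum of independent exponential variables, and the exponent $(N_T-L+1)(N_R-L+1)$ is the number of entries of $\bfZ$.

\end{document}
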